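# A short proof of the large deviation principle for dense graphs with given degrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dhara and Sen proved a large deviation principle (LDP), in the cut metric, for the uniform random graph with a given dense degree sequence. We give a short counting proof. It uses no LDP for inhomogeneous random graphs, no finite β-model, and no estimate of the probability of having exactly the prescribed degrees. The proof shows that the rate function is an entropy deficit. It also shows that the LDP holds for every convergent sequence of graphical degree sequences, including those on the Erdős–Gallai boundary.

## 1. Introduction

### Notation

A *graphon* is a symmetric measurable function $W:[0,1]^2\to[0,1]$. Put
$$\|U-W\|_\square=\sup_{S,T}\Big|\int_{S\times T}(U-W)\Big|,\qquad \delta_\square(U,W)=\inf_\phi\|U^\phi-W\|_\square .$$
Here $U^\phi(x,y)=U(\phi(x),\phi(y))$, and $\phi$ ranges over the measure-preserving bijections of $[0,1]$. Identifying graphons at distance zero gives the metric space $(\widetilde{\mathcal W},\delta_\square)$. We use the same letter for a graphon and its class. A simple graph on $[n]$ is identified with its adjacency matrix, and an $n\times n$ matrix with the corresponding step function on $[0,1]^2$.

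Write $f^*$ for the non-increasing rearrangement of a function $f$ on $[0,1]$. The *degree function* and the *entropy* of $W$ are
$$d_W(x)=\int_0^1W(x,y)\,dy,\qquad h(W)=\frac12\iint s(W),$$
where $s(t)=-t\log t-(1-t)\log(1-t)$ and $0\log 0=0$.

For each $n$, let $d_1\ge\dots\ge d_n$ be a graphical sequence, depending on $n$. Let $\mathcal G_n\neq\emptyset$ be the set of graphs on $[n]$ in which each vertex $i$ has degree $d_i$. Let $\mathbb P_n$ be the law in $\widetilde{\mathcal W}$ of a uniform element of $\mathcal G_n$. Let $D_n$ be the function equal to $d_i/n$ on $[\frac{i-1}n,\frac in)$. Given a non-increasing $D:[0,1]\to[0,1]$, put
$$K=\{W: d_W^*=D\text{ a.e.}\}.$$
Thus $K$ consists of the graphons whose degree distribution is the distribution of $D$.

### The theorem of Dhara and Sen

Dhara and Sen [DS] work under the assumptions of Chatterjee, Diaconis and Sly [CDS]:

* **(A1)** $\big|\frac{d_1}n-D(0)\big|+\big|\frac{d_n}n-D(1)\big|+\frac1n\sum_i\big|\frac{d_i}n-D(\frac in)\big|\to0$.
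* **(A2)** $D$ is bounded away from $0$ and $1$, and $\int_0^xD<x^2+\int_x^1\min\{D(y),x\}\,dy$ for all $x\in(0,1]$.

Their rate function is defined through a function $\beta:[0,1]\to\mathbb R$ such that the graphon
$$W_D(x,y)=\frac{e^{\beta(x)+\beta(y)}}{1+e^{\beta(x)+\beta(y)}}\quad\text{satisfies}\quad d_{W_D}(x)=D(x)\ \text{ for all }x\in[0,1]. \tag{1}$$
Under (A1) and (A2), such a $\beta$ exists by [CDS, Theorem 1.1]. Define
$$I(U)=\frac12\iint\Big[U\log\frac U{W_D}+(1-U)\log\frac{1-U}{1-W_D}\Big],\qquad \bar I(W)=\sup_{\eta>0}\ \inf_{U:\,\delta_\square(U,W)\le\eta}I(U).$$
Let $J_D=\bar I$ on $K$ and $J_D=\infty$ off $K$.

**Theorem A** ([DS, Theorem 1.2]). *Under* (A1) *and* (A2), *the sequence $(\mathbb P_n)$ satisfies the LDP on $\widetilde{\mathcal W}$ with speed $n^2$ and good rate function $J_D$.*

This means that $J_D$ has compact sublevel sets and that, for all closed $F$ and open $O$,
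$$\limsup_n n^{-2}\log\mathbb P_n(F)\le-\inf_FJ_D,\qquad \liminf_n n^{-2}\log\mathbb P_n(O)\ge-\inf_OJ_D .$$

### What is proved here

**Theorem 1.** *Assume only that $\|D_n-D\|_1\to0$. Then $K$ is nonempty, $h$ attains a maximum $h_D$ on $K$, and $n^{-2}\log|\mathcal G_n|\to h_D$. The sequence $(\mathbb P_n)$ satisfies the LDP with speed $n^2$ and good rate function*
$$J(W)=\begin{cases}h_D-h(W),&W\in K,\\ \infty,&W\notin K.\end{cases}$$

**Proposition 2.** *If moreover some $\beta$ satisfies* (1), *then $h_D=h(W_D)$ and $J=J_D$.*

Since $D$ is monotone, $\|D_n-D\|_1\le\frac1n\sum_i|\frac{d_i}n-D(\frac in)|+\frac1n$. So (A1) implies the hypothesis of Theorem 1, and the two results together give Theorem A in full. The existence of $\beta$ is needed only to write down $J_D$. It plays no part in proving the LDP.

### Previous work, and what is new

The only earlier proof of Theorem A that I know is the original one. It represents $\mathbb P_n$ as an inhomogeneous random graph, the β-model, conditioned on its degrees. It then needs:

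1. existence, uniform boundedness and convergence of the parameters of the finite β-models, from [CDS];
2. a lower bound $e^{-n^{7/4}}$ on the probability of having exactly the prescribed degrees, also from [CDS];
3. an LDP upper bound for inhomogeneous random graphs, which rests on reducing all $n!$ relabellings to a fixed finite set;
4. a five-step construction of edge probabilities with exact row sums near a given graphon;
5. a change of measure carried out under the conditioning.

Markering [Ma] later weakened the hypotheses of item 3, reusing the relabelling lemma of [DS], and showed that $\bar I(W)=\inf_\phi I(W^\phi)$. Other LDPs for inhomogeneous models without degree constraints appear in [BCGPS, GP]. Mehrdad [Me] recently proved a bound like item 2 for the maximum-entropy model of every graphical sequence, using stable polynomials.

The proof below needs none of the five items. It counts graphs near $W$ with no degree constraint, and then corrects their degrees by changing $o(n^2)$ edges. The correction uses only the fact that $\mathcal G_n$ is nonempty, which is why (A2) can be dropped.

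The ingredients have precedents.

* The unconstrained count is the case $p=\frac12$ of the theorem of Chatterjee and Varadhan [CV]; see also Hatami, Janson and Szegedy [HJS]. Our counting arguments and Lemma 3(b) are versions of theirs.
* Dembo and Lubetzky [DL] used edge editing to impose one constraint, the number of edges.
* The correction lemma (Lemma 4) is, up to its constant, a theorem of Gishboliner [G, Theorem 1.1] from property testing.

We prove everything we need from these sources. What is new is the resulting proof of Theorem A, the entropy formula for $J_D$, and the LDP without (A2) and without conditions on the extreme degrees.

### Results used without proof

Apart from textbook analysis and probability, we use two standard facts.

* **Compactness** (Lovász and Szegedy; [L, Theorem 9.23]). The space $\widetilde{\mathcal W}$ is compact.
* **Weak regularity** (Frieze and Kannan; [L, Lemma 9.3]). For every $\varepsilon>0$ there is $k$ such that every graph $G$ has a vertex partition $P$ into at most $k$ classes with $\|G-G_P\|_\square\le\varepsilon$. Here $G_P$ is obtained by averaging the adjacency matrix over each block $A\times B$, for $A,B\in P$.

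## 2. Two lemmas

Let $W^{(k)}$ be obtained by averaging $W$ over each square of the $k\times k$ grid. Then $W^{(k)}\to W$ in $L^1$, and hence in cut norm. Since $s$ is concave and continuous,
$$h(W^{(k)})\ge h(W),\qquad h(W^{(k)})\to h(W). \tag{2}$$

We also recall the rearrangement inequalities for bounded $f,g$ on $[0,1]$:
$$\|f^*-g^*\|_1\le\|f-g\|_1,\qquad \int fg\le\int f^*g^*. \tag{3}$$
Both follow by integrating over level sets, since two sets of given measures overlap most when they are nested.

**Lemma 3.**

(a) *For all graphons $U$ and $W$, $\|d_U^*-d_W^*\|_1\le2\delta_\square(U,W)$. In particular, $K$ is a closed subset of $\widetilde{\mathcal W}$.*

(b) *The entropy $h$ is well defined and upper semicontinuous on $\widetilde{\mathcal W}$.*

*Proof.* Neither $d_U^*$ nor $h(U)$ changes when $U$ is replaced by $U^\phi$.

(a) In the cut norm take $T=[0,1]$, and take $S$ to be first $\{d_U>d_W\}$ and then its complement. This gives $\|d_U-d_W\|_1\le2\|U-W\|_\square$. Now apply (3) and take the infimum over $\phi$.

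(b) Let $\delta_\square(U_m,W)\to0$. After relabelling, we may assume $\|U_m-W\|_\square\to0$. For fixed $k$, the $k^2$ values of $U_m^{(k)}$ then converge to those of $W^{(k)}$. By (2),
$$\limsup_m h(U_m)\le\lim_m h(U_m^{(k)})=h(W^{(k)}).$$
Letting $k\to\infty$ gives $\limsup_m h(U_m)\le h(W)$. Applied to constant sequences, this also shows that $h(U)=h(W)$ when $\delta_\square(U,W)=0$. ∎

**Lemma 4** (degree correction). *Let $G$ be a graph on $[n]$, let $(d_1,\dots,d_n)$ be graphical, and put $\Delta=\sum_i|\deg_G(i)-d_i|$. Then some graph $H$ with degrees $d_1,\dots,d_n$ satisfies*
$$|E(G)\,\triangle\,E(H)|\le2n\sqrt\Delta .$$

*Proof.* Among the graphs with degrees $d_1,\dots,d_n$, choose $H$ to minimize $m=|E(G)\triangle E(H)|$. Colour the edges of $G\setminus H$ red and those of $H\setminus G$ blue. Call a nonempty set of coloured edges *balanced* if it has equally many red and blue edges at every vertex. There is no balanced set: adding its red edges to $H$ and deleting its blue edges would preserve the degrees and decrease $m$.

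At each vertex $i$, pair as many red edges with blue edges as possible. This leaves $|\deg_G(i)-d_i|$ edge-ends unpaired at $i$. Following the pairings splits the coloured edges into trails of alternating colours. A trail with no unpaired end would be balanced. So every trail has two unpaired ends, possibly at the same vertex, and there are $\Delta/2$ trails. Choose a direction for each.

Form a digraph on the $2n$ nodes $[n]\times\{\text{red},\text{blue}\}$. An edge of colour $c$, traversed from $u$ to $v$, gives the single arc $(u,c)\to(v,\bar c)$, where $\bar c$ is the other colour. There are $m$ distinct arcs, and each trail becomes a directed walk.

This digraph is acyclic. Indeed, the arcs of a directed cycle would come from distinct edges. At each of its nodes $(v,c)$, the cycle would enter by an edge of colour $\bar c$ and leave by an edge of colour $c$. Its edges would therefore form a balanced set.

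Number the nodes $1,\dots,2n$ so that every arc goes upwards, and define the *length* of an arc to be the difference of its two numbers. Along each trail the lengths sum to less than $2n$, so the total length is at most $n\Delta$. At most $2n$ arcs have any given length, so the $j$-th shortest arc has length at least $j/(2n)$. Hence
$$\frac{m^2}{4n}\le\sum_{j=1}^m\frac j{2n}\le n\Delta. \qquad ∎$$

The last paragraph is the familiar estimate that an acyclic unit-capacity flow of value $v$ on $n$ nodes uses $O(n\sqrt v)$ arcs [KL]. A similar count of arc lengths appears in [HMSSY].

## 3. Proof of Theorem 1

For $B\subseteq\widetilde{\mathcal W}$, let $N_n(B)$ be the number of graphs in $\mathcal G_n$ whose class lies in $B$. With the convention $\sup\emptyset=\log0=-\infty$, we prove
$$\limsup_n n^{-2}\log N_n(F)\le\sup_{F\cap K}h\qquad\text{for closed }F, \tag{4}$$
$$\liminf_n n^{-2}\log N_n(O)\ge\sup_{O\cap K}h\qquad\text{for open }O. \tag{5}$$

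These two bounds imply the theorem. Taking $F=O=\widetilde{\mathcal W}$ gives $n^{-2}\log|\mathcal G_n|\to\sup_Kh$. Since $|\mathcal G_n|\ge1$, the set $K$ is nonempty. By Lemma 3 and compactness, the supremum is attained and $J$ has compact sublevel sets. Finally, $\mathbb P_n(B)=N_n(B)/|\mathcal G_n|$, so subtracting $h_D$ from (4) and (5) gives the LDP.

### The upper bound (4)

We may assume $F\ne\emptyset$. Fix $\varepsilon>0$, take $k$ from the weak regularity lemma, and consider the closed set
$$F_\varepsilon=\{U:\ \delta_\square(U,F)\le\varepsilon,\ \ \|d_U^*-D\|_1\le3\varepsilon\}.$$
To each graph $G$ counted by $N_n(F)$, assign a weak regularity partition $P$ and the matrix $U=G_P$. Once $\|D_n-D\|_1\le\varepsilon$, Lemma 3(a) gives $U\in F_\varepsilon$. The pair $(P,U)$ is determined by the partition and the number of ones in each block. So there are at most $k^n(n^2+1)^{k^2}=e^{o(n^2)}$ such pairs.

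Each pair $(P,U)$ arises from at most $e^{n^2h(U)}$ graphs. To see this, let $G_P=U$ and put
$$q_{ij}=U_{ij}^{G_{ij}}(1-U_{ij})^{1-G_{ij}}\le1,\qquad\text{with }0^0=1.$$
On a block with $M$ entries where $U=u$, exactly $uM$ entries of $G$ are ones. So the product of the $q_{ij}$ over that block is $e^{-Ms(u)}$. The random graph with independent edges of probabilities $U_{ij}$ therefore equals $G$ with probability
$$\prod_{i<j}q_{ij}\ \ge\ \prod_{i,j}q_{ij}^{1/2}=e^{-n^2h(U)}.$$
These probabilities sum to at most $1$, which proves the claim.

It follows that $\limsup_n n^{-2}\log N_n(F)\le\sup_{F_\varepsilon}h$ for every $\varepsilon>0$. Let $a$ be any real number smaller than this limit superior. The compact sets $F_\varepsilon\cap\{h\ge a\}$ are nonempty and nested, so they have a common point. That point lies in $\bigcap_\varepsilon F_\varepsilon=F\cap K$. Hence $\sup_{F\cap K}h\ge a$, which proves (4).

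### The lower bound (5)

Fix $W\in O\cap K$. Put $\varepsilon_n=3n^{-1/2}+\|W^{(n)}-W\|_1$, which tends to $0$. Let $\mathcal A_n$ be the set of all graphs $G$ on $[n]$ with $\delta_\square(G,W)\le\varepsilon_n$, with no constraint on the degrees.

**Step 1: $\mathcal A_n$ is large.** Let $(p_{ij})$ be the matrix of values of $W^{(n)}$. Let $X$ be the random graph with independent edges of probabilities $p_{ij}$, $i<j$.

For $S,T\subseteq[n]$, the quantity $\sum_{S\times T}X_{ij}$ is a sum of at most $n^2/2$ independent variables with values in $[0,2]$. Its mean is within $n$ of $\sum_{S\times T}p_{ij}$. By Hoeffding's inequality, it deviates from its mean by more than $2n^{3/2}$ with probability at most $2e^{-4n}$.

The cut norm of a step function is attained on unions of steps. So a union bound over the $4^n$ pairs $(S,T)$ gives $\|X-W^{(n)}\|_\square\le3n^{-1/2}$ with probability tending to $1$. Thus $\mathbb P(X\notin\mathcal A_n)\to0$.

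By (2), the Shannon entropy of $X$ satisfies
$$\operatorname{Ent}(X)=\sum_{i<j}s(p_{ij})\ge n^2h(W^{(n)})-n\ge n^2h(W)-n.$$
On the other hand, conditioning on whether $X\in\mathcal A_n$ gives
$$\operatorname{Ent}(X)\le\log2+\log|\mathcal A_n|+n^2\,\mathbb P(X\notin\mathcal A_n).$$
Hence $\log|\mathcal A_n|\ge n^2h(W)-o(n^2)$.

**Step 2: sort and correct the degrees.** Given $G\in\mathcal A_n$, relabel its vertices to get a graph $G'$ with non-increasing degrees. Since $d_W^*=D$, Lemma 3(a) gives
$$n^{-2}\sum_i|\deg_{G'}(i)-d_i|=\|d_G^*-D_n\|_1\le2\varepsilon_n+\|D-D_n\|_1=:\eta_n,$$
and $\eta_n\to0$. By Lemma 4, we can choose $H\in\mathcal G_n$ differing from $G'$ in at most $m_n=2n^2\sqrt{\eta_n}=o(n^2)$ edges. Then
$$\delta_\square(H,W)\le\varepsilon_n+2m_n/n^2 .$$
This bound tends to $0$ and does not depend on $G$. So for large $n$, all the graphs $H$ obtained in this way lie in $O$.

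The graph $G$ is determined by $H$, the set of changed edges, and the relabelling. So each $H$ arises from at most
$$n!\sum_{j\le m_n}\binom{n^2}{j}=e^{o(n^2)}$$
graphs $G$. Therefore
$$\log N_n(O)\ge\log|\mathcal A_n|-o(n^2)\ge n^2h(W)-o(n^2).$$
This proves (5) and completes the proof of Theorem 1. ∎

## 4. Proof of Proposition 2

The map $t\mapsto\int_0^1 e^{t+\beta(y)}/(1+e^{t+\beta(y)})\,dy$ is strictly increasing and sends $\beta(x)$ to $D(x)$. Since $D$ is non-increasing, so is $\beta$. In particular $\beta$ is bounded, as $\beta(1)\le\beta\le\beta(0)$.

Because $\log\frac{W_D}{1-W_D}(x,y)=\beta(x)+\beta(y)$, we have $I(U)=c-h(U)-\int\beta\,d_U$ for a constant $c$. The identity $I(W_D)=0$ determines $c$, and gives
$$I(U)=h(W_D)-h(U)+\int\beta\,(D-d_U).$$
Define
$$L(U)=h(W_D)-h(U)+\int\beta\,(D-d_U^*).$$
We claim that $\bar I=L$.

By Lemma 3, $L$ is well defined and lower semicontinuous on $\widetilde{\mathcal W}$. Since $\beta^*=\beta$ a.e., (3) gives $I\ge L$. Hence $\bar I\ge L$.

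Conversely, given $W$, permute the $k$ intervals of $W^{(k)}$ to get a graphon $U_k$ with non-increasing degree function. Then $\delta_\square(U_k,W)\to0$. By (2) and Lemma 3(a),
$$I(U_k)=L(U_k)=L(W^{(k)})\to L(W).$$
Hence $\bar I(W)\le L(W)$, which proves the claim.

For $W\in K$, the claim reads $\bar I(W)=h(W_D)-h(W)$. Relative entropy is nonnegative, so $\bar I\ge0$. Since $W_D\in K$, it follows that $h_D=h(W_D)$. Thus $J_D=J$. This proves Proposition 2, and with it Theorem A. ∎

**Remark.** Theorem 1 covers nondegenerate cases outside Theorem A. Let $D=\frac34$ on $[0,\frac12]$ and $D=\frac14$ on $(\frac12,1]$. This is the limiting degree function of a clique and an independent set of equal size, joined by a regular bipartite graph of density $\frac12$. The strict inequality in (A2) fails at $x=\frac12$.

For $W\in K$, let $A$ and $B$ be the sets where $d_W$ equals $\frac34$ and $\frac14$. Then $\int_{A^2}W-\int_{B^2}W=\frac14$, which forces $W=1$ a.e. on $A^2$ and $W=0$ a.e. on $B^2$. So no $\beta$ satisfies (1). Theorem 1 still applies, with $h_D=\frac14\log2$.

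## References

[BCGPS] C. Borgs, J. Chayes, J. Gaudio, S. Petti and S. Sen, *A large deviation principle for block models*, arXiv:2007.14508.

[CDS] S. Chatterjee, P. Diaconis and A. Sly, *Random graphs with a given degree sequence*, Ann. Appl. Probab. 21 (2011), 1400–1435.

[CV] S. Chatterjee and S. R. S. Varadhan, *The large deviation principle for the Erdős–Rényi random graph*, European J. Combin. 32 (2011), 1000–1017.

[DL] A. Dembo and E. Lubetzky, *A large deviation principle for the Erdős–Rényi uniform random graph*, Electron. Commun. Probab. 23 (2018), 1–13.

[DS] S. Dhara and S. Sen, *Large deviation for uniform graphs with given degrees*, Ann. Appl. Probab. 32 (2022), 2327–2353; arXiv:1904.07666.

[G] L. Gishboliner, *Modifying a graph's degree sequence and the testability of degree sequence properties*, arXiv:2009.12697.

[GP] J. Grebík and O. Pikhurko, *Large deviation principles for graphon sampling*, arXiv:2311.06531.

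[HJS] H. Hatami, S. Janson and B. Szegedy, *Graph properties, graph limits and entropy*, arXiv:1312.5626.

[HMSSY] H. Huang, J. Ma, A. Shapira, B. Sudakov and R. Yuster, *Large feedback arc sets, high minimum degree subgraphs, and long cycles in Eulerian digraphs*, Combin. Probab. Comput. 22 (2013), 859–873.

[KL] D. R. Karger and M. S. Levine, *Finding maximum flows in undirected graphs seems easier than bipartite matching*, Proc. 30th ACM Symposium on Theory of Computing, 1998.

[L] L. Lovász, *Large Networks and Graph Limits*, Amer. Math. Soc. Colloquium Publications 60, 2012.

[Ma] M. Markering, *The large deviation principle for inhomogeneous Erdős–Rényi random graphs*, arXiv:2010.03504.

[Me] B. Mehrdad, *Graphs versus loopless digraphs with a given degree sequence, and convergence of uniformly random graphs at every density*, arXiv:2611.02191.
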